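\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\newtheorem*{lemma}{Lemma}
\newtheorem*{prop}{Proposition}
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\stab}{\operatorname{Stab}}
\newcommand{\C}{\mathbb C}
\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fu}{\mathfrak u}
\newcommand{\G}{\mathfrak G}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fU}{\mathfrak U}
\newcommand{\ext}{\textstyle\bigwedge\nolimits}

\begin{document}

\title[Relative Yangians and Horn Inequalities]{Simple Modules for Relative
Yangians of Type $A$ and Horn Inequalities}
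\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract}

\medskip

Joseph proved that the simple modules of the relative Yangian
$(\End V\otimes U(\g))^{\g}$ are the non-zero spaces of the form
$\Hom_{\g}(M(\lambda),V\otimes L(\mu))$, with $\lambda$ dominant. He left open
which of these spaces are non-zero.

We give a criterion in type $A$, for all $\lambda,\mu$ and all $V$ with
strictly dominant highest weights. Non-vanishing is equivalent to finitely many
linear inequalities of Horn type, so the simple modules are indexed by the
lattice points of convex polytopes. In particular, off the walls of the
dominant chamber, the set of $K$-types of a simple Harish-Chandra module for
$GL_n(\C)$ has no holes. For such highest weights this extends the
Knutson--Tao saturation theorem from finite dimensional $L(\mu)$ to all simple
highest weight modules. Highest weights on the walls remain open.

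\section{Introduction and Preliminaries}

All vector spaces are over $\C$.

\subsection{}\label{1.1}

Let $\g$ be a reductive Lie algebra with weight lattice $P$, and let $V$ be a
finite dimensional $\g$ module. The algebra $(\End V\otimes U(\g))^{\g}$ is
called the relative Yangian in \cite{J}. It is also known as a family algebra
or Kostant algebra (see \cite{Ha}).

Write $M(\mu)$ for the Verma module of highest weight $\mu$, and $L(\mu)$ for
its simple quotient. Call $\lambda$ dominant if $\alpha^\vee(\lambda+\rho)$ is
not a negative integer for any positive root $\alpha$. For such $\lambda$ put
$\Lambda=\lambda+P$, and let $B_\lambda$ be the quotient of the relative
Yangian by the central character of $M(\lambda)$. For $\g$ simple, Joseph
\cite[Thm. 1.7]{J} showed that the non-zero members of the list
$$S(\mu)=\Hom_{\g}(M(\lambda),V\otimes L(\mu)),\qquad \mu\in\Lambda,$$
are the simple $B_\lambda$ modules, each occurring once.

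This indexes the simple modules by a subset of $\Lambda$ which the theorem does
not identify. The Kazhdan--Lusztig polynomials express $\dim S(\mu)$ as a sum
with signs \cite[6.7]{J}, but this does not reveal the shape of the subset.
A necessary condition \cite[Cor. 6.3]{J} is that $\lambda-\mu$ be a weight of
$V$ and that $\mu$ be minimal (see \ref{1.3}), and the converse is raised there
as a question. The converse is false, as one sees by taking $\lambda=\mu=0$ and
$V=\g$ simple. Indeed, for $\lambda,\mu$ dominant and integral, $\dim S(\mu)$
is an arbitrary tensor product multiplicity. A correct criterion must therefore
contain Horn's inequalities.

\subsection{}\label{1.2}

From now on $\g=\mathfrak{gl}_n$, with its usual Cartan subalgebra $\h$, Borel
subalgebra $\mathfrak b=\h+\n$, positive roots $\Delta^+$ and Weyl group $W$.
We identify $\h^*$ with $\C^n$, with basis $e_1,\dots,e_n$, so that
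$P=\mathbb Z^n$ and $\rho_i=(n+1)/2-i$. Put $w.\sigma=w(\sigma+\rho)-\rho$. For
$\sigma\in\C^n$ and $K\subset\{1,\dots,n\}$ put
$$\sigma_K=\sum_{k\in K}\sigma_k,\qquad |\sigma|=\sum_{k=1}^n\sigma_k .$$
Let $P^+$ be the set of weakly decreasing elements of $P$, and $P^{++}$ the set
of strictly decreasing ones. The latter are called strictly dominant. For
$\gamma\in P^+$ write $V(\gamma)=L(\gamma)$ and
$$S_\gamma(\lambda,\mu)=\Hom_\g(M(\lambda),V(\gamma)\otimes L(\mu)).$$

As $S(\mu)$ is additive in $V$, it suffices to treat $V=V(\gamma)$. Then
$B_\lambda$ is the same algebra for $\mathfrak{gl}_n$ and for
$\mathfrak{sl}_n$. For $\mathfrak{sl}_n$ non-vanishing requires
$\lambda-\mu-\gamma$ to be in the root lattice, and one can then lift the
weights so that $|\gamma|=|\lambda|-|\mu|$. Thus nothing is lost by working
with $\mathfrak{gl}_n$.

\subsection{}\label{1.3}

Set $\Phi(\mu)=\{\alpha\in\Delta^+\mid\alpha^\vee(\mu+\rho)\in\mathbb Z_{>0}\}$.
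Given $\lambda$ dominant, $\mu\in\lambda+P$ is \emph{minimal} if
$\alpha^\vee(\lambda+\rho)\ne0$ for all $\alpha\in\Phi(\mu)$.

Fix a coset $\Lambda$ of $P$ and a subset $\Phi\subset\Delta^+$. The pairs
$(\lambda,\mu)\in\Lambda^2$ with $\lambda$ dominant, $\mu$ minimal and
$\Phi(\mu)=\Phi$ form a \emph{family}. The set $\Phi(\mu)$ records the chamber
of the integral root system whose upper closure contains $\mu+\rho$. So each
coset carries at most $n!$ non-empty families.

Let $I,J,K$ be subsets of $\{1,\dots,n\}$ of the same size $r$, where $0<r<n$.
Consider the inequality
\begin{equation}\label{horn}
(\gamma+\rho)_K+\tfrac12r(n-r)\ \le\ (\lambda+\rho)_I-(\mu+\rho)_J .
\end{equation}
Here and below $a\le b$ means that $b-a$ is a non-negative real number. Call
$(I,J,K)$ \emph{valid} for a family if \eqref{horn} holds for all
$(\lambda,\mu)$ in the family and all $\gamma\in P^+$ such that
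$S_\gamma(\lambda,\mu)\neq0$. The valid triples form a finite list depending
only on the family. It can be computed from Kazhdan--Lusztig polynomials, once
for the whole family (\ref{7.3}).

\subsection{}\label{1.4}

Our main result is that these necessary conditions are also sufficient.

\begin{thm}
Let $\lambda$ be dominant and let $V=V(\gamma)$ with $\gamma\in P^{++}$.

\smallskip

(i) For $\mu\in\Lambda$, one has $S_\gamma(\lambda,\mu)\neq0$ if and only if
$\mu$ is minimal, $|\gamma|=|\lambda|-|\mu|$, and \eqref{horn} holds for every
triple valid for the family of $(\lambda,\mu)$.

\smallskip

(ii) The simple $B_\lambda$ modules are in bijection with the $\mu$ described
in (i). These are the points of $\Lambda$ in a disjoint union of at most $n!$
convex polytopes.
\end{thm}

\textbf{Remark 1.} No integrality or regularity is assumed of $\lambda$ or
$\mu$.

\textbf{Remark 2.} For $I=J$ and $K=\{n-r+1,\dots,n\}$, inequality
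\eqref{horn} reads $\gamma_K\le(\lambda-\mu)_I$. Given
$|\gamma|=|\lambda|-|\mu|$, these inequalities say that $\lambda-\mu$ is a
weight of $V$, which is Joseph's condition. They are valid for every family. At
the other extreme, for $\Phi=\Delta^+$, one recovers the saturation theorem for
$\gamma\in P^{++}$ (\ref{7.2}).

\textbf{Remark 3.} One would like the theorem for every $\gamma\in P^+$. We
have not proved this; see \ref{7.4}. For arbitrary highest weights we obtain an
exchange property (Proposition \ref{3.2}).

\subsection{}\label{1.5}

When $L(\mu)$ is finite dimensional, non-vanishing is decided by the theorems
of Klyachko \cite{Kl} and Knutson--Tao \cite{KT}; see also \cite{DW}, \cite{Be}.
We do not use these results. For infinite dimensional $L(\mu)$, Khoroshkin and
Nazarov \cite[Sect. 4]{KN} gave sufficient conditions for the particular $V$
that arise from Yangians.

The closest earlier result known to us is due to Sepanski \cite{Se}. He showed
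that the $K$-types of an irreducible representation of $SU(1,n)$ are the points
of a lattice coset in a convex set, which is determined by restriction maps in
Lie algebra cohomology. Such restriction maps, and their study at a $K$-type
minimizing a norm, go back to Vogan \cite{Vo}. Both ideas are used here. For
Horn type convexity results for non-compact groups see also \cite{P}.

\subsection{}\label{1.6}

Section 2 restates the problem in terms of $\fk$-types of a simple
Harish-Chandra module. Section 3 proves the exchange property. Section 4 shows
that the vanishing of certain cohomology groups at a single $\fk$-type $\nu$
yields a triple valid for the whole family, with equality at $\nu$. Section 5
reduces this vanishing to the absence of certain neighbours of $\nu$. In
Section 6 we take $\nu$ to be a $\fk$-type nearest to a missing weight
$\gamma$, and the exchange property shows that the required neighbours are
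absent.

\section{Harish-Chandra Modules and Translation}

\subsection{}\label{2.1}

Put $\G=\g\times\g$ and let $\fk$ be the diagonal. We identify $\fk$ with $\g$,
and regard $\h,\n,\mathfrak b$ as subalgebras of $\fk$. All modules are assumed
to be $\h$ semisimple, and $\Ext_\fk$, $\Ext_\G$ are computed in the categories
of such modules. A locally $\fk$ finite module $X$ is then $\fk$ semisimple. We
put
$$\Gamma(X)=\{\gamma\in P^+\mid\Hom_\fk(V(\gamma),X)\ne0\}$$
and call its elements the $\fk$-types of $X$.

Let $F(M,N)$ be the locally $\fk$ finite part of $\Hom_\C(M,N)$, with the first
factor of $\G$ acting through $M$ and the second through $N$. For $\lambda$
dominant and $\mu\in\lambda+P$, the module $F(M(\lambda),L(\mu))$ has finite
$\fk$ multiplicities. It is simple if $\mu$ is minimal and zero otherwise
(\cite{BG}; see \cite[Lemmas 3.3, 6.2]{J}). Let $X(\lambda,\mu)$ be its locally
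$\fk$ finite dual. Since
$S_\gamma(\lambda,\mu)=(V(\gamma)\otimes F(M(\lambda),L(\mu)))^\fk$, we have
$$S_\gamma(\lambda,\mu)\ne0\iff\gamma\in\Gamma(X(\lambda,\mu)).$$
The infinitesimal character of $X(\lambda,\mu)$ is
$\chi=(\lambda+\rho,-\mu-\rho)$. The action of the identity matrix shows that
every $\fk$-type $\gamma$ satisfies $|\gamma|=|\lambda|-|\mu|$.

\subsection{}\label{2.2}

The characters $\chi$ attached to the members of one family differ by integral
weights, and they lie in one closed chamber for the integral roots of $\G$. For
two of them, $\chi$ and $\chi'$, let $T_\chi^{\chi'}$ be the translation
functor. It tensors with the simple finite dimensional $\G$ module of extremal
weight $\chi'-\chi$, and then takes the component of generalized infinitesimal
character $\chi'$. Every non-empty family has a member $(\lambda_0,\mu_0)$
whose character $\chi_0$ has trivial stabilizer in $W\times W$.

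\begin{lemma}
Let $X,X'$ be the modules attached to two members of a family, with characters
$\chi,\chi'$. Then $X'$ is a quotient of $T_{\chi_0}^{\chi'}T_\chi^{\chi_0}X$.
\end{lemma}

\begin{proof}
Write $X=X(\lambda,\mu)$ and $X_0=X(\lambda_0,\mu_0)$. Translation for $\g$
takes $M(\lambda_0)$ to $M(\lambda)$. It takes $L(\mu_0)$ to $L(\mu)$, because
$\mu+\rho$ is in the upper closure of the chamber of $\mu_0+\rho$
\cite[2.10, 2.11]{Ja}. For $D_1,D_2$ finite dimensional one has
$F(M,N)\otimes(D_1^*\boxtimes D_2)=F(D_1\otimes M,D_2\otimes N)$. Hence
$T_{\chi_0}^\chi X_0=X$, and likewise $T_{\chi_0}^{\chi'}X_0=X'$. By adjunction
there is a non-zero map $T_\chi^{\chi_0}X\to X_0$, which is onto as $X_0$ is
simple. Now apply the exact functor $T_{\chi_0}^{\chi'}$.
\end{proof}

\subsection{}\label{2.3}

Fix $0<r<n$. Let $\xi\in\h$ be the diagonal matrix with $r$ ones followed by
$n-r$ zeros, so that $\rho(\xi)=r(n-r)/2$. Let $\fl$ and $\fu$ be the
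eigenspaces of $\operatorname{ad}\xi$ in $\g$ for the eigenvalues $0$ and $1$.
Put $\fL=\fl\times\fl$ and $\fU=\fu\times\fu$. For an $\fL$ module $N$, on
which $\fU$ is made to act by zero, put
$$\Ind N=U(\G)\otimes_{U(\fL+\fU)}N .$$
The centre $Z(\G)$ of $U(\G)$ acts on $\Ind N$ through the Harish-Chandra map
$Z(\G)\to Z(\fL)$, and $Z(\fL)$ is a finite module over $Z(\G)$.

Take $\sigma\in\h^*\times\h^*$. Say that $\Ind N$ has \emph{type} $\sigma$ if
$N$ is killed by a power of the annihilator in $Z(\fL)$ of the Verma module of
highest weight $\sigma-(\rho,\rho)$. Then $\Ind N$ has generalized
infinitesimal character $\sigma$. Moreover $\xi\in\fk$ acts on $N$ by
$\sigma(\xi,\xi)-2\rho(\xi)$, so that
\begin{equation}\label{bound}
\tau(\xi)\le\sigma(\xi,\xi)-2\rho(\xi)
\quad\text{for every $\h$ weight $\tau$ of }\Ind N .
\end{equation}

\begin{lemma}
Let $\chi,\chi'$ belong to one family. Suppose $Y=\Ind N$ has type $y\chi$,
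with $y\in W\times W$. Then $T_\chi^{\chi'}Y$ has a finite filtration whose
quotients are induced modules of types $yy'\chi'$, with $y'\in\stab\chi$.
\end{lemma}

\begin{proof}
Let $D$ be the module defining $T_\chi^{\chi'}$. It has a filtration by
$\fL+\fU$ submodules such that $\fU$ kills each quotient. Hence $D\otimes Y$ is
filtered by modules $\Ind(D'\otimes N)$, with $D'$ such a quotient. By
Kostant's theorem on tensoring with finite dimensional modules \cite{Ko2},
these split into induced modules of types $y\chi+\epsilon$, with $\epsilon$ a
weight of $D$.

Suppose that $y\chi+\epsilon=yy'\chi'$ for some $y'\in W\times W$. Then
$y'\chi'-\chi$ is a weight of $D$. Hence $y'$ lies in the integral Weyl group,
and
$$0\ \ge\ \|y'\chi'-\chi\|^2-\|\chi'-\chi\|^2=2(\chi'-y'\chi',\chi).$$
Choose simple integral roots for which both $\chi$ and $\chi'$ are dominant.
Then $\chi'-y'\chi'$ is a sum of these simple roots, and the inequality shows
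that only those orthogonal to $\chi$ occur. Apply an element of $\stab\chi$ to
make $y'\chi'$ dominant for the latter roots. The result still differs from
$\chi'$ by a sum of such roots, so it is dominant for all the simple integral
roots, and therefore equals $\chi'$. Thus $y'\chi'\in(\stab\chi)\chi'$.
\end{proof}

\section{An Exchange Property}

\subsection{}\label{3.1}

Put $E=\C^n$ and identify the $\g$ module $\g$ with $E^*\otimes E$. Suppose
that $\nu$ and $\nu+e_i$ lie in $P^+$. By Pieri's rule $V(\nu+e_i)$ occurs once
in $E\otimes V(\nu)$, and this defines a submodule
$$R=E^*\otimes V(\nu+e_i)\subset\g\otimes V(\nu).$$
The following fact belongs to the theory of Pieri maps (compare \cite{SW}). We
prove the form that we need.

\begin{lemma}
Let $t\geq1$. If $V(\nu')$ occurs in the cokernel of the multiplication map
$S^{t-1}(\g)\otimes R\to S^t(\g)\otimes V(\nu)$, then $\nu'_i\le\nu_i$.
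\end{lemma}

\begin{proof}
After twisting by a power of the determinant we may assume that $\nu$ is a
partition. Write
$$V(\nu)\otimes E^{\otimes t}=\bigoplus_\kappa V(\kappa)\otimes Q_\kappa .$$
By Schur--Weyl duality, $Q_\kappa$ is the skew representation of the symmetric
group $\mathfrak S_t$ of shape $\kappa/\nu$. It has a basis indexed by the
standard tableaux of that shape, consisting of joint eigenvectors of the
Jucys--Murphy operators $y_1,\dots,y_t$. These operators and $\mathfrak S_t$
satisfy the relations of the degenerate affine Hecke algebra
$\C\mathfrak S_t\cdot\C[y_1,\dots,y_t]$, and $Q_\kappa$ is a simple module over
this algebra \cite{C}, \cite{OV}.

Let $Q'_\kappa$ be the span of the tableaux having the entry $1$ in row $i$.
This is the multiplicity space of $V(\kappa)$ in
$V(\nu+e_i)\otimes E^{\otimes(t-1)}$. It is stable under $y_1,\dots,y_t$, and
it is non-zero if $\kappa_i>\nu_i$. In that case
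$\C\mathfrak S_t\,Q'_\kappa=Q_\kappa$ by simplicity. Hence the quotient
$$Z=\bigl(V(\nu)\otimes E^{\otimes t}\bigr)\big/\,
\C\mathfrak S_t\bigl(V(\nu+e_i)\otimes E^{\otimes(t-1)}\bigr)$$
contains only modules $V(\kappa)$ with $\kappa_i=\nu_i$.

Now $S^t(\g)\otimes V(\nu)$ is the space of $\mathfrak S_t$ coinvariants of
$E^{*\otimes t}\otimes V(\nu)\otimes E^{\otimes t}$. So the cokernel in
question is a quotient of $E^{*\otimes t}\otimes Z$. Tensoring with $E^*$ does
not increase any coordinate of a highest weight, and the lemma follows.
\end{proof}

\subsection{}\label{3.2}

\begin{prop}
Let $X$ be a simple locally $\fk$ finite $\G$ module and let
$\nu,\nu'\in\Gamma(X)$. Suppose that $\nu'_i>\nu_i$ and $\nu+e_i\in P^+$. Then
there exists $j$ such that $\nu'_j<\nu_j$ and $\nu+e_i-e_j\in\Gamma(X)$.
\end{prop}

\begin{proof}
Let $U_t$, $t\geq0$, be the standard filtration of $U(\g\times0)$. Since
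$\G=(\g\times0)\oplus\fk$, we have $X=\bigcup_tU_tV_1$ for each simple $\fk$
submodule $V_1$ of $X$.

Put $\kappa=\nu+e_i$. Consider the simple $\fk$ submodules $V_1\subset X$ whose
highest weight has the form $\kappa-e_l$ with $\kappa_l\le\nu'_l$. They exist,
as one can take $l=i$. Choose such a $V_1$ and an integer $t$, with $t$ as
small as possible, such that $V(\nu')$ occurs in $U_tV_1$. Since
$\nu'_l>(\kappa-e_l)_l$ we have $t\ge1$.

Let $\bar R\subset X$ be the image of $E^*\otimes V(\kappa)\subset\g\otimes V_1$
under the action of $\g\times0$. Then $U_tV_1/(U_{t-1}V_1+U_{t-1}\bar R)$ is a
quotient of the cokernel in Lemma \ref{3.1}, taken for the weight $\kappa-e_l$
and the index $l$. So it does not contain $V(\nu')$. Neither does $U_{t-1}V_1$,
by the choice of $t$.

Therefore $V(\nu')$ occurs in $U_{t-1}V_2$ for some simple $\fk$ submodule
$V_2$ of $\bar R$. The highest weight of $V_2$ is $\kappa-e_j$ for some $j$,
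and the choice of $t$ forces $\kappa_j>\nu'_j$. Hence $j\neq i$ and
$\nu_j>\nu'_j$.
\end{proof}

\textbf{Remark.} In terms of Young diagrams this is an exchange axiom of the
kind that defines poset matroids \cite{BNP}.

\section{Covering by Induced Modules}

Throughout this section and the next, fix $K\subset\{1,\dots,n\}$ of size $r$,
with $0<r<n$ and complement $K^c$. Let $w\in W$ carry $K$ onto $\{1,\dots,r\}$
and preserve the order on $K$ and on $K^c$. Its length $d$ is the number of
pairs $(k,j)\in K\times K^c$ with $j<k$. Note that
\begin{equation}\label{wxi}
(w.\gamma)(\xi)=(\gamma+\rho)_K-\rho(\xi).
\end{equation}

\subsection{}\label{4.1}

Recall Kostant's theorem \cite{Ko1}. For $\gamma\in P^+$ the space
$$\Ext^s_\fk(M(\sigma),V(\gamma))=H^s(\n,V(\gamma))_\sigma$$
is one dimensional if $\sigma=w'.\gamma$ for some $w'\in W$ of length $s$, and
is zero otherwise. Put $M_0=M(w.0)$ and fix a non-zero class
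$\theta\in\Ext^d_\fk(M_0,\C)$.

By the translation principle, $M(w.\gamma)$ is the direct summand of
$V(\gamma)\otimes M_0$ having the central character of $V(\gamma)$.

\begin{lemma}
The class $1\otimes\theta\in\Ext^d_\fk(V(\gamma)\otimes M_0,V(\gamma))$ is the
composite of the projection onto $M(w.\gamma)$ with a non-zero class
$\theta_\gamma\in\Ext^d_\fk(M(w.\gamma),V(\gamma))$.
\end{lemma}

\begin{proof}
The class is non-zero, since after tensoring with $V(\gamma)^*$ it has $\theta$
as a direct summand. It vanishes on the summands with other central characters.
\end{proof}

\subsection{}\label{4.2}

Let $X$ be a locally $\fk$ finite $\G$ module. Say that a $\G$ module $Y$
\emph{covers} $X$ if there exist $c\in\Ext^d_\G(Y,X)$ and
$f\in\Hom_\fk(X\otimes M_0,Y)$ such that
$$c\circ f=1\otimes\theta\qquad\text{in }\ \Ext^d_\fk(X\otimes M_0,X).$$

\begin{lemma}
\

(i) If $Y$ covers $X$ and $\gamma\in\Gamma(X)$, then $w.\gamma$ is a weight
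of $Y$.

(ii) If $Y$ covers $X$, then it covers every quotient of $X$. If moreover both
have generalized infinitesimal character $\chi$, then $T_\chi^{\chi'}Y$ covers
$T_\chi^{\chi'}X$.

(iii) Suppose that $X$ is simple and $c\in\Ext^d_\G(Y,X)$. If $c\circ f_0\ne0$
for some $\nu\in P^+$ and some $f_0\in\Hom_\fk(M(w.\nu),Y)$, then $Y$ covers
$X$.
\end{lemma}

\begin{proof}
(i) Regard $V(\gamma)$ as a direct summand of $X$. By Lemma \ref{4.1} the
restriction of $c\circ f$ to $M(w.\gamma)\subset V(\gamma)\otimes M_0$ is
non-zero. So $f$ is non-zero on the highest weight vector of $M(w.\gamma)$.

(ii) A surjection $\pi:X\to X'$ has a $\fk$ equivariant section $s$, and one
can use $\pi\circ c$ and $f\circ(s\otimes1)$. Next, if $D$ is a finite
dimensional $\G$ module, then $1\otimes c$ and $1\otimes f$ show that
$D\otimes Y$ covers $D\otimes X$. Hence $D\otimes Y$ covers the quotient
$T_\chi^{\chi'}X$. The corresponding class vanishes on every component of
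$D\otimes Y$ other than $T_\chi^{\chi'}Y$, so we may compose the corresponding
map with the projection onto that component.

(iii) By Kostant's theorem $c\circ f_0=\iota\circ\theta_\nu$ for some embedding
$\iota:V(\nu)\to X$. Composing $f_0$ with the projection of Lemma \ref{4.1}
gives $f_1:V(\nu)\otimes M_0\to Y$ with $c\circ f_1=\iota\otimes\theta$.

Give $U=U(\G)$ the adjoint action of $\fk$. The action maps
$a_X:U\otimes X\to X$ and $a_Y:U\otimes Y\to Y$ are $\fk$ equivariant.
Represent $c$ by an exact sequence of $\G$ modules. The action maps of its
terms form a morphism of exact sequences, so
$c\circ a_Y=a_X\circ(1\otimes c)$. It follows that
$$c\circ a_Y\circ(1\otimes f_1)=a\otimes\theta,\qquad\text{where }\
a=a_X\circ(1\otimes\iota):U\otimes V(\nu)\to X .$$
As $X$ is simple, $a$ is onto, and it has a $\fk$ equivariant section $s$. Take
$f=a_Y\circ(1\otimes f_1)\circ(s\otimes1)$.
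\end{proof}

\subsection{}\label{4.3}

Call $\nu\in\Gamma(X)$ \emph{unobstructed} (for $K$) if
$$H^{d+1-p}(\n,X\otimes\ext^p\fu^*)_{w.\nu}=0\qquad\text{for all }p\ge1 .$$

\begin{lemma}
Let $X$ be simple with infinitesimal character $\chi$, and let
$\nu\in\Gamma(X)$ be unobstructed. Then $X$ is covered by an induced module of
type $y\chi$, for some $y\in W\times W$ such that
$(y\chi)(\xi,\xi)-2\rho(\xi)=(w.\nu)(\xi)$.
\end{lemma}

\begin{proof}
Put $\fm=\n+\fU$, a subalgebra of $\G$ with $\fm/\n\cong\fu$ as a
$\mathfrak b$ module. The Hochschild--Serre spectral sequence \cite{HS} of the
subalgebra $\n\subset\fm$ is $\h$ equivariant and has
$E_1^{p,s}=H^s(\n,X\otimes\ext^p\fu^*)$. By hypothesis all differentials
leaving $E^{0,d}$ vanish in weight $w.\nu$. So the restriction map
$$H^d(\fm,X)_{w.\nu}\longrightarrow H^d(\n,X)_{w.\nu}$$
is onto. Its target is non-zero, since $\nu\in\Gamma(X)$.

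Put $Y=U(\G)\otimes_{U(\h+\fm)}\C_{w.\nu}$, and let $f_0:M(w.\nu)\to Y$ be the
natural map of $\fk$ modules. By Shapiro's lemma the restriction map is the map
$\Ext^d_\G(Y,X)\to\Ext^d_\fk(M(w.\nu),X)$ given by $c\mapsto c\circ f_0$. Choose
$c$ with $c\circ f_0\neq0$. Induction in stages gives $Y=\Ind N$, where $N$ is
a cyclic $\fL$ module on which $\xi\in\fk$ acts by $(w.\nu)(\xi)$.

We now replace $N$ by a $Z(\fL)$ finite quotient. Let $z\in Z(\G)$ annihilate
$X$, so that it annihilates all the groups $\Ext^d_\G(\cdot,X)$. As $Y$ is
noetherian, $z$ is injective on $z^aY$ for some $a$. The inclusion
$z^{a+1}Y\to z^aY$ is then an isomorphism followed by multiplication by $z$, so
it induces zero on $\Ext^d_\G(\cdot,X)$. Hence $c$ comes from a class on
$Y/z^{a+1}Y$. This module is induced from a quotient of $N$, and the condition
$c\circ f_0\ne0$ persists.

Repeat this for a finite set of generators of the annihilator of $X$ in
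$Z(\G)$. Then $N$ is killed by an ideal of finite codimension in $Z(\fL)$, and
$Y$ is a finite direct sum of induced modules, each having a type. The
condition $c\circ f_0\neq0$ persists for one summand, and this summand covers
$X$ by Lemma \ref{4.2}(iii). Since $c\ne0$, its type is conjugate to $\chi$.
The stated equality compares the two expressions for the action of $\xi$
on $N$.
\end{proof}

\subsection{}\label{4.4}

\begin{prop}
Let $(\lambda,\mu)$ belong to a family, and let
$\nu\in\Gamma(X(\lambda,\mu))$ be unobstructed for $K$. Then there exist $I,J$
such that $(I,J,K)$ is valid for the family and \eqref{horn} is an equality at
$(\lambda,\mu,\nu)$.
\end{prop}

\begin{proof}
Let $Y$, of type $y\chi$, be given by Lemma \ref{4.3}. Take any member
$(\lambda',\mu')$ of the family, with character $\chi'$. By Lemmas \ref{2.2}
and \ref{4.2}(ii), the module $X(\lambda',\mu')$ is covered by
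$T_{\chi_0}^{\chi'}T_\chi^{\chi_0}Y$. Since $\stab\chi_0$ is trivial, two
applications of Lemma \ref{2.3} show that the latter is filtered by induced
modules of types $yy'\chi'$, with $y'\in\stab\chi$. So Lemma \ref{4.2}(i) and
\eqref{bound} give, for every $\fk$-type $\gamma$ of $X(\lambda',\mu')$,
$$(w.\gamma)(\xi)\le\max_{y'\in\stab\chi}(yy'\chi')(\xi,\xi)-2\rho(\xi).$$
The numbers over which the maximum is taken differ by integers.

The group $\stab\chi$ is generated by reflections in integral roots, and all
the $\chi'$ lie in one closed chamber for these roots. Choose $y'\in\stab\chi$
so that $(yy')^{-1}(\xi,\xi)$ lies in the same closed chamber. Then $y'$
attains the maximum for every $\chi'$ at once. The element
$(yy')^{-1}(\xi,\xi)$ is the pair of characteristic vectors of two sets $I,J$
of size $r$, and
$$(yy'\chi')(\xi,\xi)=(\lambda'+\rho)_I-(\mu'+\rho)_J .$$
By \eqref{wxi}, our inequality is \eqref{horn} for $(\lambda',\mu',\gamma)$. So
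$(I,J,K)$ is valid. Since $y'\chi=\chi$, the equality at $(\lambda,\mu,\nu)$ is
that of Lemma \ref{4.3}.
\end{proof}

\section{Vanishing of the Obstructions}

\subsection{}\label{5.1}

For $A\subset K\times K^c$ put $\Sigma A=\sum_{(k,j)\in A}(e_k-e_j)$.

\begin{lemma}
Let $X$ be locally $\fk$ finite and let $\nu\in P^+$. Suppose that
$H^s(\n,X\otimes\ext^p\fu^*)_{w.\nu}\ne0$. Then there exist $\nu'\in\Gamma(X)$
and $A\subset K\times K^c$ of size $p$ such that $x=\nu+\rho+\Sigma A$ has the
following properties.

(i) It is a permutation of $\nu'+\rho$, and is decreasing along $K$ and along
$K^c$.

(ii) There are exactly $s$ pairs $(k,j)\in K\times K^c$ with $x_k<x_j$.
\end{lemma}

\begin{proof}
The ideal $\fu$ of $\n$ is abelian, so it acts trivially on $\ext^p\fu^*$. Its
Hochschild--Serre spectral sequence thus has the terms
$H^a(\n\cap\fl,H^b(\fu,X)\otimes\ext^p\fu^*)$. The weight $w.\nu$ is dominant
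for $\fl$, so by Kostant's theorem for $\fl$ it can occur only when $a=0$.
Hence $w.\nu$ is a highest weight of the $\fl$ module
$H^s(\fu,X)\otimes\ext^p\fu^*$.

By \cite{Ko1}, the highest weights of $H^s(\fu,X)$ are the $\fl$ dominant
weights $w'.\nu'$, with $\nu'\in\Gamma(X)$ and $w'$ of length $s$. So $w.\nu$
is the sum of such a $w'.\nu'$ and a weight of $\ext^p\fu^*$. This means that
$w(\nu+\rho+\Sigma A)=w'(\nu'+\rho)$ for some $A$ of size $p$. Now (i) follows
from the $\fl$ dominance of $w'.\nu'$, and (ii) counts the inversions of $w'$.
\end{proof}

\subsection{}\label{5.2}

\begin{prop}
Let $X$ be locally $\fk$ finite. Suppose that $\nu\in\Gamma(X)$ satisfies the
following conditions for all $k\in K$ and $j\in K^c$.

(a) If $j<k$, then $\nu_j-\nu_k\ge k-j$.

(b) $\nu+e_k-e_j\notin\Gamma(X)$.

\noindent Then $\nu$ is unobstructed for $K$.
\end{prop}

\begin{proof}
Suppose not, and take $\nu',A,x$ from Lemma \ref{5.1}, with $p\ge1$ and
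$s=d+1-p$. We show that $\nu'=\nu+e_{k_0}-e_{j_0}$ for some
$(k_0,j_0)\in K\times K^c$, contrary to (b).

Adding $\Sigma A$ can only raise the coordinates in $K$ and lower those in
$K^c$. So the pairs whose order is reversed in passing from $\nu+\rho$ to $x$
form the set
$$C=\{(k,j)\in K\times K^c\mid j<k,\ x_j<x_k\}.$$
Its size is $q=d-s=p-1$. Let $a_i$ (resp. $b_i$) be the number of pairs in $A$
(resp. $C$) involving the index $i$.

When $x$ is sorted, its entry in position $k\in K$ moves to position $k-b_k$,
and its entry in position $j\in K^c$ moves to position $j+b_j$. Since
$\rho_i-\rho_{i+1}=1$, the same permutation carries
$$\sigma=\nu+\Sigma A-\Sigma C$$
to $\nu'$. As $\nu'$ is weakly decreasing, $\sigma_k\ge\sigma_j$ for all
$(k,j)\in C$. Together with (a) this gives
\begin{equation}\label{key}
a_k+a_j\ \ge\ b_k+b_j+(k-j)\qquad\text{for all }(k,j)\in C .
\end{equation}

We claim that $C\subset A$. Select pairs from $C$ as follows. Take the least
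$j$ occurring in a pair, and then the greatest $k$ paired with it. Select
$(k,j)$, delete all pairs involving $k$ or $j$, and repeat with the pairs that
remain.

Let $h$ be the number of pairs deleted at one step. Clearly $h\le b_k+b_j-1$.
Each deleted pair is $(k',j)$ with $j<k'\le k$, or $(k,j')$ with $j<j'<k$, so
also $h\le k-j$. Thus \eqref{key} gives $a_k+a_j\ge2h+1$.

Let $t$ be the number of selected pairs. They have no index in common. Let
$\Omega$ be the sum of $a_k+a_j$ over these pairs, so that $\Omega\ge2q+t$. A
pair in $A$ contributes at most $2$ to $\Omega$. It contributes $2$ only if both
its indices were selected, and this happens for at most $t^2$ pairs. Therefore
$$2q+t\ \le\ \Omega\ \le\ \min(2q+2,\ q+1+t^2),$$
and in particular $t\le2$.

If $t=0$, then $C$ is empty. If $t=1$, then $q=1$ and $p=2$. As $\Omega\ge3$,
the unique pair in $C$ lies in $A$. If $t=2$, then $\Omega=2p$, so all indices
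occurring in $A$ were selected and $a_i\le2$ for every $i$. At both steps
$2h+1\le4$, so $h=1$ and $C$ consists of the two selected pairs. For each of
them $a_k+a_j\ge3$, whereas $(k,j)\notin A$ would give $a_k,a_j\le1$. This
proves the claim.

Thus $A=C\sqcup\{(k_0,j_0)\}$ and $\sigma=\nu+e_{k_0}-e_{j_0}$. Take
$(k,j)\in C$. Since $(k,j)\ne(k_0,j_0)$, condition (a) gives
$\sigma_j-\sigma_k\ge\nu_j-\nu_k-1\ge0$. Hence $\sigma_j=\sigma_k$. The sorting
permutation therefore reverses only pairs of equal entries of $\sigma$, and so
$\nu'=\sigma$, as required.
\end{proof}

\section{Proof of the Main Theorem}

\subsection{}\label{6.1}

\begin{lemma}
Let $(\lambda,\mu)$ belong to a family and put $\Gamma=\Gamma(X(\lambda,\mu))$.
Suppose that $\gamma\in P^{++}$, $|\gamma|=|\lambda|-|\mu|$ and
$\gamma\notin\Gamma$. Then there exist $\nu\in\Gamma$ and a non-empty proper
subset $K\subset\{1,\dots,n\}$ such that $\gamma_K>\nu_K$ and conditions (a),
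(b) of Proposition \ref{5.2} hold.
\end{lemma}

\begin{proof}
Choose $\nu\in\Gamma$ nearest to $\gamma$ in the Euclidean norm, and put
$\delta=\gamma-\nu$. Then $\delta\ne0$ and $|\delta|=0$. So
$m=\max_i\delta_i$ is at least $1$, and some coordinate of $\delta$ is negative.
Set
$$K_0=\{i\mid\delta_i=m\},\qquad
K=\{k\mid\nu+e_i-e_k\in\Gamma\text{ for some }i\in K_0\}.$$
Taking $k=i$ shows that $K_0\subset K$. For $i\in K_0$ and $k\ne i$ one has
$$\|\delta-e_i+e_k\|^2=\|\delta\|^2+2(\delta_k-m+1).$$
By the choice of $\nu$, it follows that $\delta_k\ge m-1\geq0$ for all
$k\in K$. Hence $K$ is a proper subset and $\delta_K>0$.

If $k\in K$ and $j\notin K$, then $\delta_j\le m-1\le\delta_k$. For $j<k$ this
gives
$$\nu_j-\nu_k\ \ge\ \gamma_j-\gamma_k\ \ge\ k-j,$$
because $\gamma$ is strictly dominant. This is (a).

To prove (b), suppose that $\nu''=\nu+e_k-e_j\in\Gamma$, with $k\in K$ and
$j\notin K$. Then $k\notin K_0$, by the definition of $K$. Choose $i\in K_0$
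with $\nu'=\nu+e_i-e_k\in\Gamma$. The indices $i,j,k$ are distinct, and
$$\nu'-\nu''=e_i+e_j-2e_k .$$

We check that $\nu''+e_i\in P^+$. This is clear if $i=1$. Otherwise
$$\nu_{i-1}-\nu_i=(\gamma_{i-1}-\gamma_i)+(m-\delta_{i-1})\ \ge\ 1,$$
and this number is at least $2$ when $i-1=j$, since $j\notin K_0$. In either
case $\nu''_{i-1}>\nu''_i$.

Now apply Proposition \ref{3.2} to $\nu'',\nu'$ and the index $i$. The only
coordinate in which $\nu'$ is smaller than $\nu''$ is the $k$-th. So
$\nu''+e_i-e_k=\nu+e_i-e_j$ lies in $\Gamma$. This says that $j\in K$, which is
a contradiction.
\end{proof}

\subsection{}\label{6.2}

We can now prove Theorem \ref{1.4}.

The conditions in (i) are necessary, by \ref{2.1} and the definition of a valid
triple. Conversely, suppose that $\mu$ is minimal, that
$|\gamma|=|\lambda|-|\mu|$, and that $S_\gamma(\lambda,\mu)=0$. Take $\nu$ and
$K$ from Lemma \ref{6.1}. By Proposition \ref{5.2}, $\nu$ is unobstructed for
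$K$. By Proposition \ref{4.4} there is a valid triple $(I,J,K)$ for which
\eqref{horn} is an equality at $(\lambda,\mu,\nu)$. As $\gamma_K>\nu_K$, this
inequality fails at $(\lambda,\mu,\gamma)$. This proves (i).

The bijection in (ii) follows from (i) and \cite[Thm. 1.7]{J}. For
$\mu\in\Lambda$, the condition $\Phi(\mu)=\Phi$ is a system of linear
inequalities, and whether $\mu$ is minimal depends only on $\lambda$ and
$\Phi$. So for each $\Phi$ the conditions in (i) define a polyhedron in
$\lambda+\mathbb R^n$. These polyhedra are disjoint, and they are bounded by
Remark 2 of \ref{1.4}. \qed

\section{Consequences and Limitations}

\subsection{}\label{7.1}

The inequalities \eqref{horn} are affine in all three weights, which gives the
following.

\begin{cor}
Let $(\lambda,\mu)$ belong to a family and let $\gamma\in P^{++}$. Suppose that
$(\lambda,\mu,\gamma)$ is a convex combination of triples
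$(\lambda',\mu',\gamma')$ such that $(\lambda',\mu')$ is in the same family and
$S_{\gamma'}(\lambda',\mu')\ne0$. Then $S_\gamma(\lambda,\mu)\ne0$.

In particular, every element of $P^{++}$ in the convex hull of
$\Gamma(X(\lambda,\mu))$ belongs to $\Gamma(X(\lambda,\mu))$.
\end{cor}

By \cite{BG}, the $X(\lambda,\mu)$ exhaust the simple Harish-Chandra modules of
$GL_n(\C)$.

\textbf{Remark.} The corollary fails in type $B_2$. For $\mathfrak{so}_5$, in
the usual coordinates,
$$V(2,0)\otimes V(2,0)=V(4,0)\oplus V(3,1)\oplus V(2,2)\oplus V(2,0)\oplus
V(1,1)\oplus V(0,0).$$
The weight $(2,1)$ is strictly dominant, lies in the root lattice, and is the
midpoint of $(3,1)$ and $(1,1)$. Yet it does not occur.

\subsection{}\label{7.2}

The family with $\Lambda=P$ and $\Phi=\Delta^+$ is $P^+\times P^+$. Here
$\dim S_\gamma(\lambda,\mu)$ is the multiplicity of $V(\lambda)$ in
$V(\gamma)\otimes V(\mu)$.

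Suppose that this multiplicity is zero, with $\gamma\in P^{++}$ and
$|\gamma|=|\lambda|-|\mu|$. Write the inequality found in \ref{6.2} as
$\gamma_K-\lambda_I+\mu_J\le c$. It is an equality at a triple
$(\lambda,\mu,\nu)$ of non-zero multiplicity. The triples
$(t\lambda,t\mu,t\nu)$, for integers $t\ge0$, have non-zero multiplicity too.
So $tc\le c$ for all such $t$, whence $c=0$. The inequality therefore fails at
every positive multiple of $(\lambda,\mu,\gamma)$. This is the saturation
theorem of \cite{KT} for strictly dominant $\gamma$.

\subsection{}\label{7.3}

The valid triples of a family can be determined as follows. By translation
there are integers $m_y$, indexed by the integral Weyl group and depending only
on the family, such that $[L(\mu)]=\sum_ym_y[M(y.\mu)]$. They are values of
Kazhdan--Lusztig polynomials, up to sign. By \cite[Lemma 6.1]{J} and the
projectivity of $M(\lambda)$,
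$$\dim S_\gamma(\lambda,\mu)=\sum_ym_y\dim V(\gamma)_{\lambda-y.\mu}.$$
By Kostant's multiplicity formula this is a piecewise quasi-polynomial function
of $(\lambda,\mu,\gamma)$, with finitely many rational polyhedral pieces. A
triple is valid exactly when the function vanishes at all lattice points where
\eqref{horn} fails, and this is a finite verification. We do not know a
description of the valid triples that avoids Kazhdan--Lusztig polynomials.

\subsection{}\label{7.4}

Strict dominance of $\gamma$ is used only in Lemma \ref{6.1}. When $\gamma$ has
equal coordinates, the set $K$ constructed there may separate two equal
coordinates of $\nu$. Condition (a) then fails, and Section 5 no longer
controls the obstructions. We expect Theorem \ref{1.4} to hold for all
$\gamma\in P^+$. For $\Phi=\Delta^+$ this is the content of \cite{Kl} and
\cite{KT}. For general families it remains open.

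\end{document}
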